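\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\operatorname{Id}}

\title{Mean curvature of ample bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
Let $X$ be a projective manifold of dimension at least two. For each Hermitian metric $\alpha$ on $X$, every ample vector bundle is known to carry a Hermitian metric with positive mean curvature with respect to $\alpha$. We prove that this cannot be achieved for two metrics at once. If $\alpha_1$ and $\alpha_2$ are not conformal, then, however close they are, some ample bundle has no Hermitian metric with semipositive mean curvature for both, and its dual has no convex Finsler metric that is subharmonic for both.

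As a consequence, we decide the analogues of the Griffiths and Kobayashi conjectures for every family of Hermitian metrics on $X$. They hold if and only if the family lies in one conformal class, which is the subharmonic case studied by Wu. The proof uses an asymptotically sharp ampleness theorem for Steiner bundles of large rank.
\end{abstract}

\section{Introduction}

Our aim is to locate the point at which the Griffiths conjecture stops being true. Let $E\to X$ be a holomorphic vector bundle of rank $r$ over a connected projective manifold of dimension $n$. A Hermitian metric $H$ on $E$ with curvature $\Theta^E$ attaches to each nonzero $e\in E_x$ the real $(1,1)$-form
$$R_H(e):=\frac{i}{2\pi}\frac{H(\Theta^E e,e)}{H(e,e)}.$$
Griffiths \cite{Gri} conjectured that an ample bundle has a metric for which all these forms are positive. This is true on curves \cite{Ume,CF}. Counterexamples were recently found on an abelian surface by Du and Xie \cite{DX} and on $\PP^1\times\PP^1$ in \cite{OAI}. Liu and Wan \cite{LW} then disproved, on Hirzebruch surfaces, the Finsler version proposed by Kobayashi \cite{Kob}.

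The situation is better for the mean curvature. Given a Hermitian metric $\alpha$ on $X$, every ample bundle has a metric with $\Lambda_\alpha R_H(e)>0$ for all $e$, by Li, Zhang, and Zhang \cite{LZZ}. Using a subharmonic form of Berndtsson's theorem \cite{Ber}, Wu \cite{Wu} proved the full analogues of the Griffiths and Kobayashi conjectures for the mean curvature. In these results $H$ depends on $\alpha$, whereas Griffiths positivity asks for one $H$ that works for every $\alpha$. We show that, in general, one $H$ cannot work even for two metrics.

To state the result, let us call $G:E^*\to[0,\infty)$ a Finsler metric if it is continuous, positive off the zero section, and satisfies $G(cv)=|c|^2G(v)$ for $c\in\C$. We say $G$ is $\alpha$-subharmonic if $\log G(\sigma)$ is $\alpha$-subharmonic for every nowhere vanishing local holomorphic section $\sigma$. This is subharmonicity on graphs, as in \cite{Wu}. We measure the convexity of $G$ by a constant $M$ such that
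\begin{equation}\label{quasi}
G(v+w)\leq M\big(G(v)+G(w)\big)\quad\text{for all } x\in X \text{ and } v,w\in E^*_x.
\end{equation}
The square of any norm satisfies (\ref{quasi}) with $M=2$.

\begin{theorem}\label{main}
Let $X$ be a projective manifold of dimension $n\geq2$, and let $\alpha_1,\alpha_2$ be Hermitian metrics on $X$ that are not conformal. There is an integer $r_0$ with the following property. For every $r\geq r_0$ and $M\geq2$, there exists an ample bundle $E\to X$ of rank $r$ such that no Finsler metric on $E^*$ satisfying (\ref{quasi}) is both $\alpha_1$-subharmonic and $\alpha_2$-subharmonic.

In particular, $E$ has no Hermitian metric whose mean curvatures with respect to $\alpha_1$ and $\alpha_2$ are both semipositive.
\end{theorem}

The second assertion follows from the first, because the dual of a metric with semipositive $\alpha$-mean curvature is $\alpha$-subharmonic. Some condition like (\ref{quasi}) is necessary, since the dual of an ample bundle always has a Finsler metric with $\log G$ plurisubharmonic.

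\subsection{Families of metrics}

Let $\mathcal A$ be a nonempty family of Hermitian metrics on $X$. Write $\pi:P(E^*)\to X$ and $\pi':P(E)\to X$ for the bundles of lines. The three statements compared in \cite{Wu} have the following versions for $\mathcal A$.
\begin{enumerate}[label=\Alph*.]
\item Some Hermitian metric $H$ on $E$ satisfies $\Lambda_\alpha R_H(e)>0$ for all $e\neq0$ and all $\alpha\in\mathcal A$.
\item Some metric on $O_{P(E^*)}(1)$ has fiberwise positive curvature $\Theta$ with $\Theta^r\wedge\pi^*\alpha^{n-1}>0$ for all $\alpha\in\mathcal A$.
\item Some metric on $O_{P(E)}(1)$ has fiberwise positive curvature $\Theta$ with $\Theta^r\wedge\pi'^*\alpha^{n-1}<0$ for all $\alpha\in\mathcal A$.
\end{enumerate}
Statement A says that the forms $R_H(e)$ lie in the convex cone cut out by $\mathcal A$. The cone is a half-space at every point exactly when the members of $\mathcal A$ are conformal. At the other extreme, when $\mathcal A$ consists of all metrics, ``B implies A'' and ``B implies C'' are essentially the conjectures of Griffiths and Kobayashi. The next theorem settles every case.

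\begin{theorem}\label{family}
Let $X$ be a projective manifold of dimension $n\geq 2$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item All members of $\mathcal A$ are conformal to each other.
\item Statement B implies statement A for every bundle on $X$.
\item Statement B implies statement C for every bundle on $X$.
\item Every ample bundle on $X$ satisfies statement A.
\item Every ample bundle on $X$ satisfies statement C.
\end{enumerate}
\end{theorem}

The failure can be placed in any open set, and it shows that the mean curvature cannot be made to control any fraction of the full curvature.

\begin{corollary}\label{cor}
Let $(X,\alpha)$ be a projective Hermitian manifold of dimension $n\geq2$, let $O\subset X$ be a nonempty open set, and let $\delta>0$. There is an ample bundle $E$ such that every Hermitian metric $H$ on $E$ with semipositive $\alpha$-mean curvature satisfies
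$$\Lambda_\alpha R_H(e)<\delta\,|R_H(e)|_\alpha$$
for some nonzero vector $e$ over $O$.
\end{corollary}

For example, ampleness does not give a metric for which any $n-1$ eigenvalues of $R_H(e)$ have nonnegative sum. Nor does it give one for which the first two elementary symmetric functions of the eigenvalues are nonnegative.

\subsection{Steiner bundles}

The bundles in Theorem \ref{main} come from the following result, in which ``general'' means lying in a nonempty Zariski open set.

\begin{theorem}\label{steiner}
Let $d\geq1$ and $0<a<b$ be integers, let $\mu=a/(b-a)$, and let $\varepsilon>0$. There is an integer $m\geq 1$ such that, for every $k\geq1$, a general homomorphism
$$\varphi:O_{\PP^d}(-k)^{ma}\longrightarrow O_{\PP^d}^{mb}$$
is injective on every fiber, and its cokernel $E_\varphi$ has the property that $E_\varphi(-j)$ is ample for every integer $j<(\mu-\varepsilon)k-1$.
\end{theorem}

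The slope of $E_\varphi$ is $\mu k$, so ampleness of $E_\varphi(-j)$ forces $j<\mu k$, and the theorem is asymptotically sharp. Huizenga and Kopper \cite{HK} proved on minimal rational surfaces that large direct sums of a stable bundle have ample deformations, under a necessary numerical condition. Criteria for the ampleness of $E_\varphi$ itself are given in \cite{CHS}.

We now describe the proofs and their sources. From Du and Xie \cite{DX} we take the plan of combining the Zariski openness of ampleness with an obstruction that survives small perturbations, obtained by integrating a horizontal Levi form against positive weights. From Liu and Wan \cite{LW} we take the use of the triangle inequality to pass from a direct sum to its summands, and the use of the dual norm for statement C. Both papers start from a split bundle on a particular surface and use an irreducible space of sheaves on that surface. Their test forms are adapted to the bundle. In this way the conclusion of Theorem \ref{main} for smooth norms and certain special pairs of metrics is implicit in \cite{LW}.

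Two new ingredients are needed to treat an arbitrary pair on an arbitrary manifold. When $\alpha_1$ is close to $\alpha_2$ the obstruction is very small, so we need bundles that remain ample when twisted down almost to slope zero. This is Theorem \ref{steiner}. Its proof borrows three techniques from hyperbolicity theory: Demailly's probabilistic use of Morse inequalities \cite{Dem11}, Siu's slanted vector fields \cite{Siu,DMR}, and a version of the codimension argument of Riedl and Yang \cite{RY}. The second ingredient is a local obstruction, which needs no line bundles on $X$ besides a polarization. We arrange that at scale $k^{-1/2}$ the bundle $E_\varphi|_X$ looks like a sum of copies of one stable bundle on an abelian variety. The obstruction comes from the fact that the Hermitian--Yang--Mills metric of this model for $\alpha_1$ need not be Hermitian--Yang--Mills for $\alpha_2$.

The rank $r_0$ is not explicit, while the examples in \cite{DX,OAI,LW} have rank two. We do not know whether $r_0$ can stay bounded as $\alpha_2$ tends to $\alpha_1$.

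Section \ref{sec2} contains the proof of Theorem \ref{steiner}. The model and its local inequality are the subject of Section \ref{sec3}, and Theorem \ref{main} is proved in Section \ref{sec4}. We deduce Theorem \ref{family} and Corollary \ref{cor} in Section \ref{sec5}. Two technical lemmas are left to the appendix.

Throughout, $dd^c=\frac{i}{2\pi}\partial\bar\partial$. For continuous functions, $\alpha$-subharmonicity in the sense of distributions agrees with $\alpha$-subharmonicity in the viscosity sense (see \cite{HL}). In particular, a continuous supremum of $\alpha$-subharmonic functions is $\alpha$-subharmonic.

\section{Proof of Theorem \ref{steiner}}\label{sec2}

We may assume that $\varepsilon$ is rational and less than $\mu$. Put $N=d+d^2$. For $l=d$ or $l=N$, let $S_l$ be the vector space of homomorphisms $O(-k)^{ma}\to O^{mb}$ on $\PP^l$, viewed as matrices of forms of degree $k$. Let $S_l^\circ$ be the Zariski open subset of those that are injective on every fiber. Noninjective $mb\times ma$ matrices have codimension $m(b-a)+1$, so $S^\circ_l$ is nonempty when $m(b-a)\geq N$.

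For $\varphi\in S^\circ_l$ we have
$$Y_\varphi:=P(E_\varphi^*)=\{(x,[v])\in\PP^l\times\PP^{mb-1}:v\varphi(x)=0\},$$
where $v$ is a row vector. We denote by $O(p,q)$ the line bundle on $Y_\varphi$ whose sections are homogeneous of degree $p$ in $v$ and of degree $q$ in $x$.

We first produce one section over $\PP^N$. We then differentiate it to generate a slightly twisted line bundle over a general point, and finally pass to $\PP^d$ to reach every point.

\begin{lemma}\label{big}
There is an $m$ with $m(b-a)\geq N$ such that, for every $k\geq1$, there are positive integers $p,q$ with $q/p=(\mu-\varepsilon)k$ and $H^0(Y_\varphi,O(p,-q))\neq0$ for all $\varphi\in S_N^\circ$.
\end{lemma}

\begin{proof}
We use Demailly's Morse inequalities \cite{Dem85} in the following form. Let $\Theta$ be the curvature of a Hermitian line bundle on a compact complex manifold $Y$. If $\Theta^{\dim Y}$ has positive integral over the set where $\Theta$ has at most one negative eigenvalue, then the line bundle is big. We call this integral the Morse integral. Its integrand, extended by zero, depends continuously on $\Theta$.

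Fix $m_0$ with $m_0(b-a)\geq N$, and let $V_0$ be the cokernel of a fiberwise injective map $O(-1)^{m_0a}\to O^{m_0b}$ on $\PP^N$. After a conformal change, $V_0$ has a Hermitian metric with first Chern form $m_0a\,\omega_{FS}$.

Give $V_0^{\oplus s}$ the sum metric. At $v=(v_1,\dots,v_s)\in (V_0^*)^{\oplus s}$, the curvature of the tautological line bundle $O(1)$ is the orthogonal sum of the Fubini--Study form of the fiber and the horizontal form
$$\kappa(v)=\frac{\sum_i|v_i|^2\kappa(v_i)}{\sum_i|v_i|^2},$$
where $\kappa(v_i)$ is the corresponding form for $V_0$. The forms $\kappa(v)$ are bounded independently of $s$. The Fubini--Study probability measure $dv$ on a fiber is obtained by taking the $v_i$ to be independent standard Gaussian vectors. The mean of $\kappa(v_i)$ is $\mu\omega_{FS}$, so by the law of large numbers $\kappa(v)\to\mu\omega_{FS}$ in probability as $s\to\infty$.

For a real $(1,1)$-form $\gamma$ on $\PP^N$, put $I(\gamma)=\gamma^N$ if $\gamma$ has at most one negative eigenvalue, and $I(\gamma)=0$ otherwise. The Morse integral of the $\mathbb Q$-line bundle $O(1,-(\mu-\varepsilon))$ is a positive multiple of
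$$\int_{\PP^N}\int I\big(\kappa(v)-(\mu-\varepsilon)\omega_{FS}\big)\,dv.$$
By dominated convergence this tends to $\varepsilon^N$. Fix $s$ for which it is positive, and set $m=sm_0$.

Now let $k\geq1$. The pullback of $V_0^{\oplus s}$ by the map $(x_i)\mapsto(x_i^k)$ is $E_{\varphi_0}$ for some $\varphi_0\in S_N^\circ$. With the pulled back metric, the Morse integral of $O(1,-(\mu-\varepsilon)k)$ on $Y_{\varphi_0}$ is $k^N$ times the previous one. The $Y_\varphi$ form a smooth family, so the metric extends to nearby fibers, and the Morse integral stays positive. Hence this $\mathbb Q$-line bundle is big on $Y_\varphi$ for all $\varphi$ near $\varphi_0$.

For each pair $(p,q)$ with $q/p=(\mu-\varepsilon)k$, the set of $\varphi$ with $H^0(Y_\varphi,O(p,-q))\neq0$ is Zariski closed in $S^\circ_N$. These countably many sets cover a neighborhood of $\varphi_0$, so one of them is all of $S_N^\circ$.
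\end{proof}

Fix $m,k,p,q$ as in the lemma. For $l=d$ or $l=N$, define
$$Z_l=\{(x,\varphi)\in\PP^l\times S^\circ_l: O(p,p-q)\text{ has a base point on $Y_\varphi$ over }x\}.$$
By generic base change and Noetherian induction, $Z_l$ is constructible. It is invariant under the natural actions of $GL_{l+1}$ and $GL_{mb}$.

\begin{lemma}\label{slanted}
The set $Z_N$ is not dense in $\PP^N\times S_N^\circ$.
\end{lemma}

\begin{proof}
By Lemma \ref{big} and generic base change, there are a nonempty affine open set $S'\subset S_N^\circ$ and a section $\sigma$ of $O(p,-q)$ on the family over $S'$ that is nonzero on each $Y_\varphi$. We regard $\sigma$ as a holomorphic function on the manifold
$$\widehat Y=\{(x,v,\varphi):x\neq0,\ v\neq0,\ \varphi\in S',\ v\varphi(x)=0\}.$$
Consider the following vector fields $(\dot x,\dot v,\dot\varphi)$ on $\widehat Y$.
\begin{enumerate}[label=(\alph*)]
\item $(0,-vB,B\varphi)$, where $B$ is a constant $mb\times mb$ matrix.
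\item $(0,0,\dot\varphi)$ with $\dot\varphi(y)=(x_iy_j-x_jy_i)\psi(y)$, where $\psi$ is a fixed matrix of forms of degree $k-1$.
\end{enumerate}
Both kinds are tangent to $\widehat Y$ and preserve the degree in $v$. Fields of type (a) preserve the degree in $x$, and those of type (b) raise it by one.

We claim that they span the tangent space of the slice $\widehat Y_x=\{x=\text{constant}\}$ at every point. Let $(\dot v,\dot\varphi)$ be a tangent vector, so that $\dot v\varphi(x)+v\dot\varphi(x)=0$. Since $\varphi(x)$ is injective and $v\neq0$, this relation allows us to choose $B$ with $B\varphi(x)=\dot\varphi(x)$ and $vB=-\dot v$. After subtracting the corresponding field of type (a), we are left with $\dot v=0$ and $\dot\varphi(x)=0$. Such a vector is a combination of fields of type (b).

For $(x,\varphi)$ in a dense Zariski open set, $\sigma$ restricts to a nonzero polynomial of degree $p$ on $(E^*_\varphi)_x$. Fix such a pair and any $v\neq 0$ in $(E^*_\varphi)_x$. Then $\sigma|_{\widehat Y_x}$ vanishes to order at most $p$ at $(x,v,\varphi)$. So some product of at most $p$ of our fields, applied to $\sigma$, is nonzero at that point.

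Restricted to $Y_\varphi$, this derivative is a section of $O(p,p'-q)$ with $p'\leq p$. Multiplying it by a power of a linear form in $x$, we get a section of $O(p,p-q)$ that is nonzero at $(x,[v])$. Therefore $(x,\varphi)\notin Z_N$.
\end{proof}

\begin{lemma}\label{codim}
The set $Z_d$ has codimension greater than $d$ in $\PP^d\times S_d^\circ$.
\end{lemma}

\begin{proof}
Let $Z_l^o\subset S_l^\circ$ be the fiber of $Z_l$ over $o=(1:0:\dots:0)$. As $GL_{l+1}$ is transitive on $\PP^l$, the sets $Z_l$ and $Z^o_l$ have the same codimension. Suppose $Z_d^o$ has codimension $c\leq d$, and choose a point $\varphi_0$ near which it is a submanifold of codimension $c$.

Its tangent space contains $B\varphi_0$ for every constant matrix $B$, and $B\varphi_0(o)$ can be prescribed arbitrarily. So the normal space is spanned by elements $\psi_1,\dots,\psi_c\in S_d$ that vanish at $o$. Write $\psi_i=\sum_{j=1}^dx_j\psi_{ij}$, and put $\psi_{ij}=0$ for $c<i\leq d$.

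On $\PP^N$ use the coordinates $x_0,\dots,x_d$ and $w_{ij}$, $1\leq i,j\leq d$. Define
$$\widetilde\varphi_0=\varphi_0(x)+\sum_{i,j}w_{ij}\psi_{ij}(x)\in S_N.$$
For $t\in\C^d$, let $\ell_t:\PP^d\to\PP^N$ be the linear embedding given by $w_{ij}=t_ix_j$. Then $\ell_t(o)=o$ and
$$\widetilde\varphi_0\circ\ell_t=\varphi_0+\sum_{i\leq c} t_i\psi_i.$$
As a function of $t$, this is transverse to $Z^o_d$ at $t=0$. By the implicit function theorem, for every $\widetilde\varphi\in S_N^\circ$ near $\widetilde\varphi_0$ there is a $t$ with $\widetilde\varphi\circ\ell_t\in Z_d^o$.

A base point on $Y_{\widetilde\varphi\circ\ell_t}\subset Y_{\widetilde\varphi}$ is also a base point on $Y_{\widetilde\varphi}$, since sections restrict. Hence $Z_N^o$ contains a nonempty open set, contrary to Lemma \ref{slanted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steiner}]
By Lemma \ref{codim}, the projection of $Z_d$ to $S_d^\circ$ is not dense. For general $\varphi$, the bundle $O(p,p-q)$ is therefore globally generated, and $O(1,1-(\mu-\varepsilon)k)$ is nef. The bundles $O(1,t)$ with $t\geq1$ are ample. If $j<(\mu-\varepsilon)k-1$, then $O(1,-j)$ is a positive combination of the nef class and one of these ample classes. So $E_\varphi(-j)$ is ample.
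\end{proof}

\section{A model on an abelian variety}\label{sec3}

From now on $n\geq2$. A general polarization of type $(1,\dots,1,e)$ with $e>2^n$ is very ample \cite{DHS}, and a very general polarized abelian variety has Picard number one. We can thus fix an abelian variety $T=\C^n/\Gamma$ whose N\'eron--Severi group is generated by a very ample line bundle $L_0$. After a linear change of coordinates, $L_0$ has a metric that lifts to $e^{-|z|^2}$ on the trivial bundle over $\C^n$. Its curvature is $\omega_0=dd^c|z|^2$.

Choose linearly independent sections $f=(f_0,\dots,f_n)$ of $L_0$ without common zeros. They define a finite, hence surjective, map $T\to\PP^n$. Define the rank $n$ bundle $W$ by
\begin{equation}\label{model}
0\longrightarrow W\longrightarrow O_T^{n+1}\overset{f}{\longrightarrow}L_0\longrightarrow0.
\end{equation}
We keep the same letters for the pullbacks of these objects to $\C^n$.

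\begin{lemma}\label{stable}
The bundle $W$ is stable with respect to every K\"ahler form on $T$, it is not projectively flat, and every holomorphic endomorphism of $S^2W$ is a scalar.
\end{lemma}

\begin{proof}
We work with $V=W^*$, which is globally generated and has $c_1(V)=c_1(L_0)$. Let $Q$ be a torsion-free quotient of $V$ of rank $0<r'<n$. The wedge product of $r'$ general sections is a nonzero section of $\det Q$, so $c_1(Q)=i\,c_1(L_0)$ with $i\geq0$.

If $i=0$, this section has no zeros, and $Q$ is trivial outside codimension two. That gives a nonzero section of $W$, contrary to the independence of the $f_i$. So $i\geq1$, and the slope of $Q$ is larger than that of $V$. This proves stability.

We have $c_2(V)=c_1(L_0)^2\neq0$, so the identity $2nc_2=(n-1)c_1^2$ for projectively flat bundles fails.

Finally, consider the sequence
$$0\to L_0^{-1}\otimes\C^{n+1}\to O_T\otimes S^2\C^{n+1}\to S^2V\to0.$$
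Since $H^0(L_0^{-1})=H^1(L_0^{-1})=0$, it gives $H^0(S^2V)=S^2\C^{n+1}$. An endomorphism of $S^2V$ therefore induces a linear map of $S^2\C^{n+1}$. As $T\to\PP^n$ is onto, this map preserves the subspace $x\cdot\C^{n+1}$ for every $x\in\C^{n+1}$.

For independent $x$ and $y$, two such subspaces meet in the line spanned by $xy$, so $xy$ is an eigenvector. These products form a connected spanning set. Hence the linear map is a scalar, and so is the endomorphism.
\end{proof}

\subsection{Weights on $P(W)$}

Let $\Omega^0_1,\Omega^0_2$ be positive definite $(n-1,n-1)$-forms with constant coefficients. Their sum $\Omega^0$ is the $(n-1)$st power of a flat K\"ahler form. By Lemma \ref{stable} and \cite{UY}, the bundle $W$ has a Hermitian--Yang--Mills metric $H$ with respect to that form. The first Chern form of $H$ is harmonic, so it equals $-\omega_0$.

Put $\kappa(v)=-R_H(v)$, which is the horizontal part of $dd^c\log H(v,v)$, and put $\kappa_0=\kappa-\omega_0/n$. Let $dv$ be the Fubini--Study probability measure of $H$ on the fibers of $P(W)$. Then
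\begin{equation}\label{hym}
\int\kappa_0\,dv=0,\qquad\kappa_0\wedge\Omega^0=0,\qquad\kappa_0\not\equiv0.
\end{equation}

Let $\xi_i$ be the horizontal lift of $\partial/\partial z_i$ to $P(W)$ by the Chern connection. For a function $u$ on $P(W)$, let $(dd^cu)_H$ be the restriction of $dd^cu$ to horizontal vectors. Given a real $(n-1,n-1)$-form $\Omega$ on an open subset of $\C^n$, define the real operator
\begin{equation}\label{D}
D_\Omega u:=\frac{(dd^cu)_H\wedge\Omega}{\omega_0^n}=\sum_{i,j}\Omega^{i\bar j}\big(\xi_i\bar\xi_ju-[\xi_i,\bar\xi_j]^{0,1}u\big).
\end{equation}
Here $(\Omega^{i\bar j})$ is the Hermitian matrix of coefficients of $\Omega$. The bracket $[\xi_i,\bar\xi_j]$ is the vertical field generated by the curvature of $W$.

Adjoints are taken with respect to the measure $dv\,\omega_0^n$. The fields $\xi_i$ are divergence free for this measure, because parallel transport is unitary.

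\begin{lemma}\label{weights}
Let $h=\kappa_0\wedge(\Omega_1^0-\Omega_2^0)/\omega_0^n$. There are $\delta>0$ and smooth positive functions $\theta_1,\theta_2$ on $P(W)\to T$, with average $1$ on every fiber, such that
\begin{equation}\label{w}
D^*_{\Omega^0_1}\theta_1+D^*_{\Omega^0_2}\theta_2=0
\quad\text{and}\quad
\theta_1\kappa_0\wedge\Omega_1^0+\theta_2\kappa_0\wedge\Omega_2^0=-\delta h^2\omega_0^n.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the space of functions $\langle Pv^2,v^2\rangle/|v|^4$ on $P(W)$, where $P$ is a smooth Hermitian endomorphism of $S^2W$. The function determines $P$, and its fiber average is a constant multiple of the trace of $P$. Horizontal derivatives of the function correspond to covariant derivatives of $P$. Let $\mathcal F_0$ be the subspace where $P$ is traceless.

Put $D=D_{\Omega^0}$. The mean curvature of $H$ is a scalar and so acts trivially on $P(W)$. The bracket term in (\ref{D}) therefore drops out. It follows that $D^*=D$, and that $D$ acts on $\mathcal F$ as a negative multiple of the connection Laplacian $\nabla^*\nabla$. Parallel endomorphisms of $S^2W$ are holomorphic, hence scalar by Lemma \ref{stable}. By the Fredholm alternative, $D:\mathcal F_0\to\mathcal F_0$ is bijective.

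Put $D'=D_{\Omega'}$ with $\Omega'=\Omega_1^0-\Omega_2^0$. We claim that $D'^*h\in\mathcal F_0$. We have $h=\langle Bv,v\rangle/|v|^2$ for a traceless Hermitian endomorphism $B$ of $W$, and
$$D'^*h=\sum\Omega'^{i\bar j}\bar\xi_j\xi_ih+\operatorname{div}(hY),\qquad Y=\sum\Omega'^{i\bar j}[\xi_i,\bar\xi_j]^{0,1}.$$
The first term has the form $\langle B'v,v\rangle/|v|^2$. The field $Y$ is generated by $B$, so it is a constant multiple of the $(0,1)$-part of the fiberwise gradient of $h$. Thus $\operatorname{div}(hY)$ is a multiple of $|\nabla h|^2+h\Delta h$, computed on the fiber. This is a linear combination of $\langle B^2v,v\rangle/|v|^2$ and $h^2$. As $D'^*h$ is real, it lies in $\mathcal F$.

If $\phi$ is a function on $T$, then so is $D'\phi$, and therefore $\int\phi\,D'^*h=\int h\,D'\phi=0$. So the fiber averages of $D'^*h$ vanish, and the claim is proved.

Solve $D\rho=D'^*h$ with $\rho\in\mathcal F_0$, and for small $\delta>0$ set
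$$\theta_1=1+\delta(\rho-h),\qquad\theta_2=1+\delta(\rho+h).$$
The left side of the first equation in (\ref{w}) is $D(1+\delta\rho)-\delta D'^*h=0$. The second equation follows from (\ref{hym}).
\end{proof}

Let $g\geq0$ be the mean of $\delta h^2$ over the compact manifold $P(W)\to T$. We call $g$ the gain of the pair $(\Omega_1^0,\Omega_2^0)$. It is positive unless $h\equiv0$.

\subsection{The local inequality}

\begin{proposition}\label{local}
There is a constant $C$, depending only on the data of the previous subsection, with the following property. Let $\Omega_1,\Omega_2$ be smooth positive definite $(n-1,n-1)$-forms on an open set $O\subset\C^n$ with $\|\Omega_i-\Omega_i^0\|_{C^2}\leq\eta\leq1$, and put $\Omega=\Omega_1+\Omega_2$. Let $t\in\mathbb R$, and let $G$ be a Finsler metric on $W|_O$ such that
$$dd^c\log G(\sigma)\wedge\Omega_i\geq t\,\omega_0\wedge\Omega_i,\qquad i=1,2,$$
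for all nowhere vanishing local holomorphic sections $\sigma$. Put $U_G=\max_{H(v,v)=1}\log G(v)$. Then for every nonnegative $\chi\in C_c^\infty(O)$,
\begin{equation}\label{localineq}
\begin{aligned}
\int\chi\,dd^cU_G\wedge\Omega\geq{}&(g-C\eta)\int\chi\,\omega_0^n-\Big(\frac1n-t\Big)\int\chi\,\omega_0\wedge\Omega\\
&-C\int\big(|\nabla\chi|+|\nabla^2\chi|\big)\,\omega_0^n.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $u=\log\big(G(v)/H(v,v)\big)$, a continuous function on $P(W)|_O$. By Lemma \ref{dist} in the appendix,
$$(D_{\Omega_i}u)\,\omega_0^n\geq-\kappa_0\wedge\Omega_i-\Big(\frac1n-t\Big)\omega_0\wedge\Omega_i$$
in the sense of distributions. We test this against $\chi\theta_i\,dv$ and add the two inequalities. Using the second equation in (\ref{w}), we get
\begin{equation}\label{tested}
\iint u\sum_iD^*_{\Omega_i}(\chi\theta_i)\,dv\,\omega_0^n\geq\iint\chi\,(\delta h^2-C\eta)\,dv\,\omega_0^n-\Big(\frac1n-t\Big)\int\chi\,\omega_0\wedge\Omega.
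\end{equation}
The periodic function $\int\delta h^2dv-g$ on $\C^n$ has mean zero, so it is the divergence of a smooth periodic vector field. We may therefore replace $\delta h^2$ by $g$, at the cost of $C\int|\nabla\chi|\,\omega_0^n$.

On the left of (\ref{tested}), write $u=U_G+(u-U_G)$. The function $U_G$ comes from the base and the $\theta_i$ have fiber average $1$, so $U_G$ contributes exactly $\int\chi\,dd^cU_G\wedge\Omega$.

For the other part, the first equation in (\ref{w}) gives
$$\Big|\sum_iD^*_{\Omega_i}(\chi\theta_i)\Big|\leq C\big(\eta\chi+|\nabla\chi|+|\nabla^2\chi|\big).$$
By Lemma \ref{dist}, on each fiber $u-U_G$ is an $\omega_{FS}$-plurisubharmonic function with maximum $0$. Such functions are bounded in $L^1(\PP^{n-1})$ by a constant depending only on $n$. So the contribution of $u-U_G$ is absorbed by the error terms in (\ref{localineq}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

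Conformal changes of $\alpha_1$ and $\alpha_2$ do not affect the statement. By Gauduchon's theorem \cite{Gau}, we may assume that the forms $\Omega_i=\alpha_i^{n-1}$ satisfy $dd^c\Omega_i=0$. Put $\Omega=\Omega_1+\Omega_2$.

Fix an embedding $X\subset\PP^d$ and let $L=O(1)|_X$. We will use metrics on $L$ with positive curvature $\omega$. The numbers $\int_X\omega^n$ and $\int_X\omega\wedge\Omega$ do not depend on the metric. A coordinate ball is called flat if $L$ has a holomorphic frame $e$ over it with $|e|^2=e^{-|z|^2}$.

The parameters are chosen in the following order: a gain $c$, then $\varepsilon$ and $m$, then an error $\eta$, a scale $R$, and finally the degree $k$. Only $R$ and $k$ will depend on $M$.

\subsection{Flat balls}

Choose a point $x_0$ at which $\Omega_1$ and $\Omega_2$ are not proportional. Choose coordinates centered at $x_0$ in which $\Omega(x_0)$ is a multiple of $\omega_0^{n-1}$. In a suitable frame, a positively curved metric on $L$ has a weight equal to a positive definite Hermitian form up to $O(|z|^3)$. Near $x_0$, replace the weight by its regularized maximum with $\lambda|z|^2+\lambda'$, where $\lambda,\lambda'>0$ are small. After rescaling the coordinates and the frame, we obtain a positively curved metric with a flat ball around $x_0$.

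Apply Section \ref{sec3} to $\Omega_i^0=\Omega_i(x_0)$. A unitary change of the coordinates on $X$ preserves the flat ball and leaves $\Omega^0$, hence $H$ and $\kappa_0$, unchanged. The form $\Omega_1^0-\Omega_2^0$ is not a multiple of $\omega_0^{n-1}$, and $U(n)$ acts irreducibly on traceless Hermitian matrices. So the $U(n)$-orbit of this form, together with $\omega_0^{n-1}$, spans all constant real $(n-1,n-1)$-forms. By (\ref{hym}), we can choose the coordinates so that $h\not\equiv0$.

Let $g_0>0$ be the gain and $C_0$ the constant of Proposition \ref{local}. Choose $\eta_0\in(0,1]$ with $C_0\eta_0\leq g_0/2$. Then choose a closed ball $B_0$ around $x_0$, inside the flat one, on which $|\Omega_i-\Omega_i^0|\leq\eta_0/2$. Set
$$c=\frac{g_0}4\int_{B_0}\omega^n>0.$$
Choose $0<\varepsilon<1/(2n)$ such that
\begin{equation}\label{eps}
2\varepsilon\int_X\omega\wedge\Omega\leq\frac c4.
\end{equation}
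Let $m$ be given by Theorem \ref{steiner} for $d$, $a=1$, $b=n+1$, and $\varepsilon$. Here $\mu=1/n$. We will prove the theorem with $r_0=mn$.

Next we cover almost all the rest of $X$ by flat balls. Let $\eta>0$ be small. Around each $x\notin B_0$, choose coordinates and a frame in which the weight of $L$ is $\psi=|z|^2+O(|z|^3)$. Apply Section \ref{sec3} to the constant forms $\Omega_i(x)$, obtaining a gain $g_x\geq0$ and a constant $C_x>0$. Put $\eta_x=\min(1,\eta/C_x)$.

Fix a cutoff function $\zeta$ supported in the open unit ball and equal to $1$ on $\{|z|\leq1-\eta\}$. For all sufficiently small $\rho$, the ball $\{|z|\leq\rho\}$ has these properties.
\begin{enumerate}[label=(\alph*)]
\item It is disjoint from $B_0$, and $|\Omega_i-\Omega_i(x)|\leq\eta_x/2$ on it.
\item The modified weight $\psi-\zeta(z/\rho)(\psi-|z|^2)$ has curvature between $\omega/2$ and $2\omega$.
\end{enumerate}
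Property (b) holds because the modification is $O(\rho)$ in $C^2$.

By Vitali's covering theorem, finitely many disjoint balls $B_1,\dots,B_s$ of this kind cover $X\setminus B_0$ up to a set of volume at most $\eta$. We make the modification (b) in each of them, and from now on $\omega$ denotes the new curvature. Each $B_\nu$ with $\nu\geq1$ now contains a flat ball of $1-\eta$ times its radius.

We can therefore choose smooth functions $0\leq\chi_\nu\leq1$, for $0\leq\nu\leq s$, compactly supported in the interior of the flat part of $B_\nu$, such that $\chi=\sum\chi_\nu$ satisfies
\begin{equation}\label{cover}
\int\chi_0\,\omega^n\geq\frac12\int_{B_0}\omega^n,\qquad\int_X(1-\chi)\,\omega\wedge\Omega\leq C'\eta.
\end{equation}
The constant $C'$ does not depend on $\eta$. We now fix $\eta$ so that
\begin{equation}\label{eta}
\eta\Big(\int_X\omega^n+mC'\Big)\leq\frac c4.
\end{equation}
Write $g_\nu,C_\nu,\eta_\nu$ for the constants attached to $B_\nu$. Our choices give
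\begin{equation}\label{gain}
\sum_{\nu=0}^s(g_\nu-C_\nu\eta_\nu)\int\chi_\nu\,\omega^n\geq c-\eta\int_X\omega^n.
\end{equation}

\subsection{The bundles}

Let $K_\nu$ be a compact neighborhood of the support of $\chi_\nu$ in the interior of the flat part of $B_\nu$, and let $e_\nu$ be the frame there. The local sections $f_i(\sqrt k\,z)\,e_\nu^k$ of $L^k$ have pointwise norms bounded independently of $k$. By Lemma \ref{approx} in the appendix, there are global sections $s_0,\dots,s_n$ of $L^k$ that differ from them by $o(1)$, uniformly on all the $K_\nu$, as $k\to\infty$.

For large $k$ the $s_i$ extend to forms of degree $k$ on $\PP^d$. So $(s_0,\dots,s_n)\otimes\Id_m$ is a homomorphism $O(-k)^m\to O^{m(n+1)}$ on $\PP^d$. Choose a homomorphism $\varphi_k$, general in the sense of Theorem \ref{steiner}, within distance $1/k$ of it on $X$. Then
\begin{equation}\label{close}
\sup_{K_\nu}\big|\varphi_k-f(\sqrt k\,z)\,e_\nu^k\otimes\Id_m\big|\longrightarrow0.
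\end{equation}
Let $F=E_{\varphi_k}|_X$, and let $j$ be the largest integer less than $(1/n-\varepsilon)k-1$. The bundle
$$E=F\otimes L^{-j}$$
is ample of rank $mn$. For large $k$, the number $t=j/k$ satisfies $0<1/n-2\varepsilon\leq t\leq1/n$.

We will show that $E$ has the required property when $k$ is large. This suffices, because for $r>mn$ we can add copies of $L$ to $E$ and restrict any Finsler metric to the subbundle $E^*$.

Suppose that $E^*=F^*\otimes L^j$ has a Finsler metric that satisfies (\ref{quasi}) and is subharmonic for both $\alpha_i$. Dividing by the metric of $L^j$, we get a Finsler metric $G$ on $F^*$ that satisfies (\ref{quasi}) and
\begin{equation}\label{G}
dd^c\log G(\sigma)\wedge\Omega_i\geq j\,\omega\wedge\Omega_i,\qquad i=1,2.
\end{equation}
Give $F^*\subset O^{m(n+1)}$ the Euclidean metric, and define a continuous function on $X$ by
$$U=\max_{|v|=1}\log G(v).$$
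Since $dd^c\Omega=0$,
\begin{equation}\label{zero}
0=\int_X(1-\chi)\,dd^cU\wedge\Omega+\sum_{\nu=0}^s\int_X\chi_\nu\,dd^cU\wedge\Omega.
\end{equation}
We will show that the right side is positive. None of the error terms below depends on $G$.

\subsection{The estimate outside the balls}

Let $\tau$ be the first Chern form of the quotient metric on $F$. We claim that
\begin{equation}\label{U}
dd^cU\wedge\Omega\geq-\tau\wedge\Omega.
\end{equation}
The Hermitian bundle $F^*\otimes\det F=\Lambda^{mn-1}F$ is a quotient of the trivial bundle with fiber $\Lambda^{mn-1}\C^{m(n+1)}$. Let $\epsilon$ be a local holomorphic frame of $\det F$. Each unit vector of the trivial bundle gives a holomorphic section $\sigma\otimes\epsilon$ of norm at most $1$, and every unit vector of $F^*\otimes\det F$ is a value of one of these sections. Hence $U-\log|\epsilon|^2$ is the supremum of the functions $\log G(\sigma)$. They are subharmonic for $\Omega$ by (\ref{G}), and $dd^c\log|\epsilon|^2=-\tau$. This proves (\ref{U}).

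We have $\tau=mk\,\omega+dd^c\ell$, where $\ell=\log\det(\varphi_k^*\varphi_k)$ is computed with the metric of $L^k$. The function $|f|^2e^{-|z|^2}$ is periodic and positive. So by (\ref{close}), $\ell$ is bounded on the support of $\chi$, uniformly in $k$. From (\ref{U}), (\ref{cover}), and $dd^c\Omega=0$, we obtain
\begin{equation}\label{outside}
\begin{aligned}
\frac1k\int_X(1-\chi)\,dd^cU\wedge\Omega&\geq-m\int_X(1-\chi)\,\omega\wedge\Omega+\frac1k\int_X\ell\,dd^c(\chi\Omega)\\
&\geq-mC'\eta-O(1/k).
\end{aligned}
\end{equation}

\subsection{The estimate inside the balls}

Fix $\nu$ and use the coordinates $y=\sqrt k\,z$ on the flat part of $B_\nu$. They identify $L^k$ with $L_0$ and $k\omega$ with $\omega_0$. The forms $\widetilde\Omega_i=k^{n-1}\Omega_i$ have coefficients $\Omega_i(y/\sqrt k)$. For large $k$, they are within $\eta_\nu$ in $C^2$ of the constant forms attached to $B_\nu$. Inequality (\ref{G}) becomes
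$$dd^c\log G(\sigma)\wedge\widetilde\Omega_i\geq t\,\omega_0\wedge\widetilde\Omega_i.$$

Choose a nonnegative $\beta\in C_c^\infty(\C^n)$ whose translates by $\mathbb Z^{2n}$ sum to $1$. For $R\geq1$ and $\lambda\in\mathbb Z^{2n}$, put
$$\chi_{\nu\lambda}(y)=\chi_\nu(y/\sqrt k)\,\beta(y/R-\lambda).$$
These functions sum to $\chi_\nu$, their supports have bounded overlap, and
\begin{equation}\label{deriv}
\sum_\lambda\int\big(|\nabla\chi_{\nu\lambda}|+|\nabla^2\chi_{\nu\lambda}|\big)\,\omega_0^n\leq Ck^n\Big(\frac1R+\frac1{\sqrt k}\Big),
\end{equation}
with $C$ independent of $R$ and $k$. Each nonzero $\chi_{\nu\lambda}$ is supported in an open ball $Q$ whose radius is a fixed multiple of $R$. For fixed $R$ and large $k$, all these balls lie in $K_\nu$.

We compare $F^*$ with $W^{\oplus m}$ on $Q$. The sequence (\ref{model}) splits holomorphically on $\C^n$. Translating by $\Gamma$, we find a holomorphic splitting $L_0\to O^{n+1}$ on $Q$ whose norm is bounded in terms of $R$ alone. Let $P:L_0^{\oplus m}\to O^{m(n+1)}$ be the sum of $m$ copies of it. Let $\Phi:O^{m(n+1)}\to L_0^{\oplus m}$ be the transpose of $\varphi_k$, so that $\ker\Phi=F^*$.

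By (\ref{close}), we have $\Phi P=\Id+o(1)$ and $\Phi|_{W^{\oplus m}}=o(1)$, uniformly in $Q$. Hence for large $k$ the formula
$$\iota(w)=w-P(\Phi P)^{-1}\Phi w$$
defines a holomorphic isomorphism $W^{\oplus m}\to F^*$ over $Q$, which changes Euclidean lengths by a factor between $1/2$ and $2$.

Let $\iota_1,\dots,\iota_m:W\to F^*$ be its restrictions to the summands, and set
$$G_Q(w)=\max_{1\leq l\leq m}G(\iota_lw).$$
This is a Finsler metric on $W|_Q$. As a maximum of subsolutions, it satisfies the hypothesis of Proposition \ref{local} for the forms $\widetilde\Omega_i$.

This is the one place where convexity is used. By (\ref{quasi}),
$$G\big(\iota(w_1,\dots,w_m)\big)\leq M^{m-1}\sum_lG_Q(w_l).$$
The Hermitian--Yang--Mills metric on $W$ is comparable to the Euclidean one, because $T$ is compact. Together with the length bound for $\iota$, this gives
\begin{equation}\label{compare}
|U-U_{G_Q}|\leq C\quad\text{on }Q,
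\end{equation}
where $C$ depends on $M$, $m$, and $\nu$, but not on $R$, $k$, $Q$, or $G$.

Put $\widetilde\Omega=\widetilde\Omega_1+\widetilde\Omega_2$. Since $dd^c\widetilde\Omega=0$, inequality (\ref{compare}) yields
\begin{align*}
\Big|\int\chi_{\nu\lambda}\,dd^c(U-U_{G_Q})\wedge\widetilde\Omega\Big|&=\Big|\int(U-U_{G_Q})\,dd^c(\chi_{\nu\lambda}\widetilde\Omega)\Big|\\
&\leq C\int\big(|\nabla\chi_{\nu\lambda}|+|\nabla^2\chi_{\nu\lambda}|\big)\,\omega_0^n.
\end{align*}
So (\ref{localineq}) holds for $\chi_{\nu\lambda}$ with $U$ in place of $U_{G_Q}$, after enlarging the constant in its last term only. We sum over $\lambda$, use (\ref{deriv}), return to the coordinates $z$, and divide by $k^n$. The result is
\begin{equation}\label{inside}
\begin{aligned}
\frac1k\int\chi_\nu\,dd^cU\wedge\Omega\geq{}&(g_\nu-C_\nu\eta_\nu)\int\chi_\nu\,\omega^n-2\varepsilon\int\chi_\nu\,\omega\wedge\Omega\\
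&-C''_\nu\Big(\frac1R+\frac1{\sqrt k}\Big),
\end{aligned}
\end{equation}
where $C''_\nu$ is independent of $R$, $k$, and $G$.

Now fix $R$ with $\sum_\nu C''_\nu/R\leq c/4$. Insert (\ref{outside}) and (\ref{inside}) into (\ref{zero}), and use (\ref{gain}), (\ref{eps}), and (\ref{eta}). We get
$$0\geq c-\frac c4-\frac c4-\frac c4-O(k^{-1/2}).$$
This is false for large $k$, and Theorem \ref{main} is proved. \qed

\section{The Griffiths conjecture for families of metrics}\label{sec5}

\begin{proof}[Proof of Theorem \ref{family}]
An ample bundle satisfies statement B for every family. Statement A implies statement C, by the curvature formula for the induced metric on $O_{P(E)}(1)$ (see \cite[Section 4]{Wu}). So (ii) implies (iii) and (iv), and each of these implies (v).

Let us show that (v) implies (i). Suppose $E$ satisfies statement C. The metric on $O_{P(E)}(1)$ corresponds to a Finsler metric $G'$ on $E$, smooth off the zero section, with $\Theta=dd^c\log G'$. The form $\Theta^r\wedge\pi'^*\alpha^{n-1}$ has the same sign as the $\alpha$-trace of $\Theta$ on the $\Theta$-orthogonal complement of the fiber. Through any nonzero $e\in E_x$ there is a local holomorphic section $\sigma'$ whose image in $P(E)$ is tangent to this complement. It satisfies
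$$\Lambda_\alpha\,dd^c\log G'(\sigma')<0\quad\text{at }x,\text{ for all }\alpha\in\mathcal A.$$

Define the dual metric on $E^*$ by $G(v)=\max_{e\neq0}|\langle v,e\rangle|^2/G'(e)$. It is the square of a continuous norm. Given a nowhere vanishing local holomorphic section $\sigma$ of $E^*$ and a point $x$, choose $e$ attaining the maximum for $\sigma(x)$, and choose $\sigma'$ as above. Then
$$\log G(\sigma)\geq\log|\langle\sigma,\sigma'\rangle|^2-\log G'(\sigma'),$$
with equality at $x$. The right side is smooth near $x$ and has positive $\alpha$-Laplacian at $x$. So $G$ is $\alpha$-subharmonic for every $\alpha\in\mathcal A$. If $\mathcal A$ contains two metrics that are not conformal, the ample bundle of Theorem \ref{main} with $M=2$ therefore violates statement C.

It remains to show that (i) implies (ii). We may assume $\mathcal A=\{\alpha\}$ with $dd^c\alpha^{n-1}=0$. For K\"ahler $\alpha$ this implication is the theorem of \cite{Wu}. We recall one of the arguments there, in a form that covers all $\alpha$. It uses two results.
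\begin{enumerate}[label=(\alph*)]
\item Let $\pi:\mathcal X\to X$ be a proper holomorphic submersion of relative dimension $r-1$ with $\mathcal X$ K\"ahler, and let $\alpha$ be Hermitian. Let $\mathcal L\to\mathcal X$ be a Hermitian line bundle whose curvature $\Theta$ is fiberwise positive with $\Theta^r\wedge\pi^*\alpha^{n-1}>0$. If the fibers of $\pi_*(\mathcal L\otimes K_{\mathcal X/X})$ have constant dimension, then this bundle has a metric with positive $\alpha$-mean curvature \cite[Section 1.1]{Wu}.
\item A bundle on $X$ has a metric with positive $\alpha$-mean curvature if and only if all its nonzero torsion-free quotients have positive $\alpha$-slope \cite[Theorem 1.4]{LZZ}.
\end{enumerate}
Suppose $E$ satisfies statement B. For large $k$, we can apply (a) to $O_{P(E^*)}(k)\otimes K^{-1}_{P(E^*)/X}$, with any fixed metric on the second factor. So $S^kE$ has a metric with positive mean curvature.

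If $Q$ is a nonzero torsion-free quotient of $E$, then $S^kQ$ modulo torsion is a quotient of $S^kE$, and its slope is $k$ times that of $Q$. By (b), the slope of $Q$ is positive. By (b) again, $E$ satisfies statement A.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose a Hermitian metric $\alpha'$ that equals $\alpha$ outside a compact subset of $O$ and is not conformal to $\alpha$. We take it so close to $\alpha$ that $|\Lambda_{\alpha'}\gamma-\Lambda_\alpha\gamma|\leq\delta|\gamma|_\alpha$ for all real $(1,1)$-forms $\gamma$. Let $E$ be given by Theorem \ref{main} for $\alpha$ and $\alpha'$.

Suppose $H$ has semipositive $\alpha$-mean curvature and $\Lambda_\alpha R_H(e)\geq\delta|R_H(e)|_\alpha$ for all nonzero $e$ over $O$. Then its $\alpha'$-mean curvature is also semipositive on all of $X$, which is impossible.
\end{proof}

\section{Appendix}

\subsection{}
The following lemma turns subharmonicity on graphs into an inequality on the projectivized bundle. We use the notation of Section \ref{sec3}.

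\begin{lemma}\label{dist}
Let $\Omega$ be a smooth positive definite $(n-1,n-1)$-form on an open set $O\subset\C^n$. Let $G$ be a Finsler metric on $W|_O$ with $dd^c\log G(\sigma)\wedge\Omega\geq t\,\omega_0\wedge\Omega$ for all nowhere vanishing local holomorphic sections $\sigma$. Then $u=\log(G(v)/H(v,v))$ satisfies
$$(D_\Omega u)\,\omega_0^n+\kappa\wedge\Omega\geq t\,\omega_0\wedge\Omega$$
in the sense of distributions on $P(W)|_O$, and $u$ is $\omega_{FS}$-plurisubharmonic on every fiber.
\end{lemma}

\begin{proof}
In a local holomorphic frame, $\log G$ is a continuous function $\Psi(z,w)$ for $w\neq0$. For constant vectors $a_1,\dots,a_n\in\C^n$, consider the distribution
$$\mathcal T_a=\sum_{i,j}\Omega^{i\bar j}(z)\,(\partial_{z_i}+a_i\cdot\partial_w)(\partial_{\bar z_j}+\bar a_j\cdot\partial_{\bar w})\Psi-t\,\frac{\omega_0\wedge\Omega}{\omega_0^n}.$$
Apply the hypothesis to the affine sections $z\mapsto w+\sum a_iz_i$ and integrate over $w$. This shows that $\mathcal T_a$ is a positive measure for every $a$.

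Now $\mathcal T_a$ is a polynomial of degree at most two in $(a,\bar a)$, so its coefficients are measures. Write them as densities with respect to a single positive measure. At almost every point, the resulting polynomial is nonnegative for all rational $a$, hence for all $a$. We may therefore substitute for $a$ any smooth function of $(z,w)$. Taking the one that defines the horizontal lifts gives
$$(dd^c\Psi)_H\wedge\Omega\geq t\,\omega_0\wedge\Omega.$$
This is the first assertion, since $\Psi=u+\log H(v,v)$.

The quadratic part of the polynomial is also nonnegative, so the complex Hessian of $\Psi$ in $w$ is semipositive as a distribution in $(z,w)$. By continuity, $\Psi$ is plurisubharmonic on every fiber, which is the second assertion.
\end{proof}

\subsection{}
We record the approximation used in Section \ref{sec4}, a standard consequence of H\"ormander's estimate.

\begin{lemma}\label{approx}
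Let $L\to X$ be a Hermitian line bundle with positive curvature $\omega$. Let $O\subset X$ be open and $K\subset O$ compact. Suppose $\sigma_k\in H^0(O,L^k)$ have pointwise norms bounded independently of $k$. Then for large $k$ there are $s_k\in H^0(X,L^k)$ with $\sup_K|s_k-\sigma_k|\to0$.
\end{lemma}

\begin{proof}
Choose $\zeta\in C_c^\infty(O)$ equal to $1$ near $K$. Choose a smooth function $\rho\geq0$ on $X$ that vanishes on the support of $d\zeta$ and equals a constant $\rho_0>0$ near $K$. Multiplying $\rho$ by a small constant, we may assume $\omega-dd^c\rho\geq\omega/2$.

For large $k$, H\"ormander's estimate gives a section $w_k$ with $\bar\partial w_k=\sigma_k\bar\partial\zeta$ and
$$\int_X|w_k|^2e^{k\rho}\omega^n\leq\frac Ck\int_X|\bar\partial\zeta|^2|\sigma_k|^2e^{k\rho}\omega^n\leq\frac Ck.$$
Then $s_k=\zeta\sigma_k-w_k$ is holomorphic. Near $K$, the section $w_k=\sigma_k-s_k$ is holomorphic, and its squared $L^2$ norm there is $O(e^{-k\rho_0})$. The mean value inequality on balls of radius $k^{-1/2}$ gives $\sup_K|w_k|^2\leq Ck^ne^{-k\rho_0}$.
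\end{proof}

\end{document}
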